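\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Mahler's problem on lengths and heights of factors]{Mahler's problem on the lengths and heights of the factors of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Mahler's problem of finding the best constants in Gelfond's inequality for the lengths and the heights of the factors of a polynomial with partial degrees $m_1,\dots,m_n$. For lengths, we show that the best constant is $2^{m_1+\cdots+m_n-n}$. For heights, we obtain an asymptotic formula in one variable, which is smaller than Mahler's bound by a factor of the form $\exp((c+o(1))\,m^{1/3}\log^{2/3}m)$. In $n$ variables, we determine the constant for heights up to a bounded factor for each variable.
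\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum c_\alpha z^\alpha\in\C[z_1,\dots,z_n]$. The length, the height and the supremum norm of $f$ are
\[
L(f):=\sum_\alpha|c_\alpha|,\qquad H(f):=\max_\alpha|c_\alpha|,\qquad \|f\|_\infty:=\max_{\T^n}|f|,
\]
where $\T$ is the unit circle. Given positive integers $\bm=(m_1,\dots,m_n)$, we write $|\bm|=m_1+\cdots+m_n$ and
\[
\cL(\bm):=\sup\frac{L(f_1)\cdots L(f_s)}{L(f)},\qquad
\cH(\bm):=\sup\frac{H(f_1)\cdots H(f_s)}{H(f)}.
\]
The suprema run over all $f$ of degree $m_j$ in $z_j$, and over all factorizations $f=f_1\cdots f_s$ into any number of polynomials.

Gelfond \cite{Ge} showed that such ratios grow at most exponentially with the degrees, and this fact has become a standard tool in transcendence theory and Diophantine geometry. Mahler \cite{Ma60,Ma62} gave a proof based on Jensen's formula, and introduced his measure of a polynomial in several variables for this purpose. He obtained the following bounds.

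\begin{thm*}[\cite{Ma62}]
We have
\[
\cL(\bm)\le 2^{|\bm|}\qquad\text{and}\qquad \cH(\bm)\le 2^{|\bm|-n}\prod_{j=1}^n(m_j+1)^{1/2}.
\]
\end{thm*}

In the same paper, Mahler asked for the exact maxima of the two ratios as functions of the degrees. The estimate in common use today is $\cH(\bm)\le2^{|\bm|}$ (see \cite[Lemma 1.6.11]{BG}).

Several sharp results are known in one variable. Kro\'o and Pritsker \cite{KP} proved that in degree $m$,
\begin{equation}\label{eq:KP}
\|f_1\|_\infty\cdots\|f_s\|_\infty\le2^{m-1}\|f\|_\infty .
\end{equation}
Applied to linear factors, this gives $\cL(m)=2^{m-1}$. That deduction is not available when $n\ge2$, since polynomials no longer split. For a fixed number $s\ge2$ of factors, Boyd \cite{Bo92,Bo94} showed that the optimal exponential rate in \eqref{eq:KP} is $C_s^m$, where
\begin{equation}\label{eq:Boyd}
\log C_s=\frac s\pi\int_0^{\pi/s}\log\Bigl(2\cos\frac t2\Bigr)\dd t=\log2-\frac{\pi^2}{24s^2}+O(s^{-4}).
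\end{equation}
For heights, Masser and Wolbert \cite{MW} found the best constant for two factors, one of which is linear. One may also see \cite{BBEM} for bounds in terms of the total degree, and \cite{ABPT} for sharp bounds under concentration hypotheses.

In this article we answer Mahler's question for lengths in any number of variables, and we find the size of the constant for heights. Our first result is the following.

\begin{thm}\label{thm:length}
For all $n\ge1$ and all $\bm$,
\[
\cL(\bm)=2^{|\bm|-n}.
\]
If every $m_j\ge2$, we have the stronger inequality
\[
L(f_1)\cdots L(f_s)\le2^{|\bm|-n}\|f\|_\infty .
\]
In this case the value $\cL(\bm)$ is attained if and only if $f=c\prod_j(z_j^{m_j}-\zeta_j)$ with $c\neq0$ and $\zeta_j\in\T$, and every $f_l$ has degree at most one in each variable.
\end{thm}

To state the result for heights, we let
\begin{equation}\label{eq:E}
E(m):=\min_{1\le s\le m}e_m(s),\qquad e_m(s):=\frac{\pi^2m}{24s^2}+\frac s2\log\frac{\pi m}{2s},
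\end{equation}
where $s$ is a real variable. We will see that
\[
E(m)\sim\Bigl(\frac{\pi^2}{32}\,m\log^2m\Bigr)^{1/3}.
\]
For $q=c\prod_{i=1}^D(z-a_i)$, we put $N(q):=|c|\prod_{i=1}^D(1+|a_i|)$, and we define
\begin{equation}\label{eq:gamma}
\gamma:=\sup_{0\ne q\in\C[z]}\frac{N(q)}{2^{\deg q}H(q)}.
\end{equation}

\begin{thm}\label{thm:height}
We have $9/8\le\gamma\le2/\sqrt e=1.213\ldots$, and as $m\to\infty$,
\[
\cH(m)\sim\gamma\,2^me^{-E(m)}.
\]
Moreover, there is a sequence $\varepsilon_m\to0$ such that for all $n\ge1$ and all $\bm$,
\[
\prod_{j=1}^n\cH(m_j)\le\cH(\bm)\le\prod_{j=1}^n\Bigl(\frac2{\sqrt e}+\varepsilon_{m_j}\Bigr)2^{m_j}e^{-E(m_j)}.
\]
\end{thm}

The two bounds for $\cH(\bm)$ differ by a factor of at most $C^n$ with $C$ absolute, and one can take $C=1.08$ once all the $m_j$ exceed an absolute constant. Unlike Theorem \ref{thm:length}, this is not an exact formula for each $\bm$, and we do not know a closed form for $\gamma$.

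The two terms in \eqref{eq:E} have a simple meaning. The first is the loss \eqref{eq:Boyd} from using only $s$ factors. The second appears because a polynomial of degree $d$ whose roots cluster at a point of $\T$ has height about $\sqrt{2/(\pi d)}$ times its supremum norm. Table \ref{table:E} lists the optimal value $s_m$ of $s$ in a few cases.

\begin{table}[ht]
\caption{Approximate values of $s_m$ and $E(m)$}\label{table:E}
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{|c|c|c|c|c|}
\hline
m&10^2&10^3&10^4&10^6\\ \hline
s_m&3.9&7.2&14.0&56.3\\ \hline
E(m)&9.9&27.3&70.1&417.9\\ \hline
\end{array}
\]
\end{table}

Both theorems are proved by treating the variables one after the other, as in \cite{Ma62,DM}. The main task is to find one-variable inequalities that are sharp and that can be iterated. The norms suited to this are introduced in Section \ref{sec:norms}, and the inequalities are proved in Section \ref{sec:onevar}. For lengths we need a quadratic version of \eqref{eq:KP} for vector-valued polynomials. For heights we bound the product of the $H(f_l)$ by an integral of $\log|f|$ against a measure that depends on the factorization. This follows a method of Boyd \cite{Bo94}, given a weighted form by Pritsker and Saff \cite{PS}, which we apply to a different kernel. The iteration is carried out in Section \ref{sec:compute}.

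\section{Norms and potentials}\label{sec:norms}

\subsection{Bombieri norms}
If $f$ has degree at most $d_j$ in $z_j$, we use the following multihomogeneous form of the norm of \cite{BBEM}:
\[
[f]_{\bd}^2:=\sum_\alpha\binom{\bd}{\alpha}^{-1}|c_\alpha|^2,\qquad\binom\bd\alpha:=\prod_j\binom{d_j}{\alpha_j}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
L(f)\le2^{|\bd|/2}[f]_\bd,
\end{equation}
with equality exactly when $|c_\alpha|$ is proportional to $\binom\bd\alpha$.

The same definition applies when the coefficients lie in a finite-dimensional Hilbert space, whose norm we denote by $|\cdot|$. If $g=\sum_{k<d}g_kz^k$ is such a polynomial and $a,b\in\C$, then
\begin{equation}\label{eq:submult}
[(a+bz)g]_d^2\le(|a|^2+|b|^2)[g]_{d-1}^2 .
\end{equation}
Indeed, Pascal's rule and the Cauchy--Schwarz inequality give
\[
\binom dk^{-1}|ag_k+bg_{k-1}|^2\le\binom{d-1}k^{-1}|ag_k|^2+\binom{d-1}{k-1}^{-1}|bg_{k-1}|^2,
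\]
where terms with an index out of range are omitted, and we sum over $k$.

\subsection{The measure $\nu$}
We use the coordinates $z=-e^{x+i\phi}$ on $\C\setminus\{0\}$, and we write $\ol U(x)$ for the mean of a function $U$ over the circle $|z|=e^x$. Let
\[
w:=\frac{4|z|}{(1+|z|)^2}=\frac1{\cosh^2(x/2)},
\]
viewed as a function of $z$ or of $x$ as convenient. Differentiating in $x$, we have
\begin{equation}\label{eq:w}
w'=-w\tanh\frac x2,\qquad w''=w-\frac32w^2,\qquad\bigl(\log(1+e^x)\bigr)''=\frac w4 .
\end{equation}
Let $\nu$ be the probability measure on $\C$ given by
\[
\mathrm d\nu=\frac w4\dd x\,\frac{\mathrm d\phi}{2\pi}=\frac{\mathrm dt}{(1+t)^2}\,\frac{\mathrm d\phi}{2\pi},\qquad t=|z|.
\]
Jensen's formula gives
\[
\int\log|z-a|\dd\nu(z)=\int_0^\infty\frac{\log\max\{t,|a|\}}{(1+t)^2}\dd t=\log(1+|a|).
\]
Hence $\nu=\frac1{2\pi}\Delta\log(1+|z|)$, and
\begin{equation}\label{eq:N}
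\log N(f)=\int\log|f|\dd\nu,\qquad\int\log^+|z|\dd\nu=\log2 .
\end{equation}

Next, let $S_m(t)=1+t^2+\cdots+t^{2m}$ and $\mathrm d\mu_m=\mathrm d\nu/S_m(|z|)$. For $f=\sum_{k=0}^mc_kz^k$, we put
\[
\|f\|_{(m)}^2:=\int|f|^2\dd\mu_m=\sum_{k=0}^m\omega_k|c_k|^2,\qquad\omega_k=\int|z|^{2k}\dd\mu_m .
\]
The weights satisfy $\sum_k\omega_k=1$, so that $\|f\|_{(m)}\le H(f)$. The substitution $t\to1/t$ shows that $\omega_{m-k}=\omega_k$, and we have
\begin{equation}\label{eq:omega}
\omega_k\ge\frac14\int_0^1t^{2k}(1-t^2)\dd t\ge\frac1{8(k+1)^2}.
\end{equation}

\begin{lem}\label{lem:Nbound}
If $f$ has degree $m$, then $N(f)\le\frac2{\sqrt e}\,2^m\|f\|_{(m)}$.
\end{lem}

\begin{proof}
By \eqref{eq:N} and the concavity of the logarithm,
\[
\log N(f)\le\log\|f\|_{(m)}+\frac12\int\log S_m(|z|)\dd\nu .
\]
Since $S_m(t)\le\max\{1,t\}^{2m}/(1-\min\{t,1/t\}^2)$, the last term is at most
\[
m\log2-\int_0^1\frac{\log(1-t^2)}{(1+t)^2}\dd t=m\log2+\log2-\frac12 .\qedhere
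\]
\end{proof}

\subsection{Potentials}
We will need a standard form of the Riesz decomposition (compare \cite[Lemma 2]{Bo94} and \cite[Theorem 3.3]{PS}).

\begin{lem}\label{lem:riesz}
Let $U$ be continuous and subharmonic on $\C$, and suppose that $U(a)-\log|a|$ has a finite limit $p$ as $a\to\infty$. Then $\sigma=\frac1{2\pi}\Delta U$ is a probability measure, and
\[
U(a)=p+\int\log|z-a|\dd\sigma(z),\qquad\ol U(0)=p+\int\log^+|z|\dd\sigma(z).
\]
\end{lem}

\begin{proof}
For $x>0$, Jensen's formula reads
\[
\ol U(x)-\ol U(0)=\int(x-\log^+|z|)^+\dd\sigma .
\]
Dividing by $x$ and letting $x\to\infty$ shows that $\sigma$ has mass one. Subtracting $x$ instead gives the second identity. The difference between $U$ and the potential of $\sigma$ is harmonic, and it is bounded below because $|z-a|\le(1+|z|)(1+|a|)$. It is therefore constant, and averaging over $\T$ shows that it equals $p$.
\end{proof}

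\section{Some inequalities in one variable}\label{sec:onevar}

The first two subsections concern lengths, and the remaining three concern heights.

\subsection{Products of linear factors}
We recall Visser's argument \cite{Vi}. If $F=1+\cdots+cz^m$, then the mean of $F$ over the solutions of $z^m=\zeta$ is $1+c\zeta$. For a suitable $\zeta\in\T$ this equals $1+|c|$, and in particular $\|F\|_\infty\ge1+|c|$.

\begin{lem}\label{lem:scalar}
Let $m\ge2$ and $F=\prod_{i=1}^m(1+\beta_iz)$ with $|\beta_i|\le1$. Then
\[
\|F\|_\infty^2\ge4\prod_{i=1}^m\frac{1+|\beta_i|^2}2 .
\]
\end{lem}

\begin{proof}
Write $r_i=|\beta_i|$, suppose that $r=r_1$ is the smallest of these, and let $\rho=r_2\cdots r_m$.

Assume first that $r\ge\rho$. If $r=0$, then two of the $r_i$ vanish and the right-hand side is at most $1=F(0)$. Otherwise, write $r_i=e^{-y_i}$ and $y=\sum y_i$. The assumption gives $0\le y_i\le y/2$ for all $i$. As $\log\cosh$ is convex and vanishes at $0$, we get $\prod\cosh y_i\le\cosh^2(y/2)$. Thus
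\[
4\prod_i\frac{1+r_i^2}2=4e^{-y}\prod_i\cosh y_i\le(1+e^{-y})^2\le\|F\|_\infty^2 .
\]

Assume now that $r<\rho$. After a rotation, $\beta_1=r$. The polynomial $F(z)(1+\rho z)/(1+rz)$ has constant term $1$, and its coefficient of $z^m$ has modulus $\rho^2$. Hence its mean over some set $Z$ of $m$ equally spaced points of $\T$ is $1+\rho^2$. By the Cauchy--Schwarz inequality,
\[
(1+\rho^2)^2\le\|F\|_\infty^2\cdot\frac1m\sum_{z\in Z}\Phi(\operatorname{Re}z),\qquad\Phi(u)=\frac{1+\rho^2+2\rho u}{1+r^2+2ru}.
\]
The derivative $\Phi'(u)=2(\rho-r)(1-r\rho)/(1+r^2+2ru)^2$ is non-increasing on $[-1,1]$, so $\Phi$ is concave there. Since $m\ge2$, the points of $Z$ sum to zero, and the mean above is at most $\Phi(0)$. This gives
\[
\|F\|_\infty^2\ge(1+r^2)(1+\rho^2).
\]
We conclude by repeatedly using $\frac{1+uv}2\ge\frac{1+u}2\cdot\frac{1+v}2$ for $u,v\in[0,1]$.
\end{proof}

\subsection{Vector-valued factors}
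Let $f\ne0$ be a polynomial of degree at most $d$ with coefficients in a finite-dimensional Hilbert space. By the Fej\'er--Riesz theorem, there are $A>0$ and $\beta_1,\dots,\beta_d$ in the closed unit disc, possibly zero, such that
\begin{equation}\label{eq:FR}
|f(z)|=A\prod_{i=1}^d|1+\beta_iz|\qquad(z\in\T).
\end{equation}
The next proof splits off one elementary factor at a time, in the manner of Potapov \cite{Po}.

\begin{lem}\label{lem:vector}
If \eqref{eq:FR} holds, then $[f]_d^2\le A^2\prod_{i=1}^d(1+|\beta_i|^2)$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Write $f=\sum c_kz^k$ and $\beta=\beta_d$. Squaring \eqref{eq:FR} gives the polynomial identity
\[
\sum_{j,k}\langle c_j,c_k\rangle z^{j+d-k}=A^2\prod_{i=1}^d(1+\beta_iz)(z+\ol{\beta_i}).
\]
At $z=-\ol\beta$, it says that $f(-\ol\beta)$ is orthogonal to $v=\sum_k(-\beta)^{d-k}c_k$.

Let $P$ be the orthogonal projection onto $\C v$. Then $Pf$ vanishes at $-\ol\beta$. The relation $(I-P)v=0$ means that $(I-P)f$ vanishes at $-1/\beta$ if $\beta\ne0$, and has degree less than $d$ if $\beta=0$. In all cases,
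\[
f=(z+\ol\beta)g_1+(1+\beta z)g_2,
\]
where $g_1$ and $g_2$ have degree at most $d-1$ and take values in orthogonal subspaces. Since $|z+\ol\beta|=|1+\beta z|$ on $\T$, the polynomial $g=g_1+g_2$ satisfies \eqref{eq:FR} with the last factor removed. By orthogonality and \eqref{eq:submult},
\[
[f]_d^2\le(1+|\beta|^2)\bigl([g_1]_{d-1}^2+[g_2]_{d-1}^2\bigr)=(1+|\beta|^2)[g]_{d-1}^2,
\]
and the induction is complete.
\end{proof}

Applying Lemma \ref{lem:vector} to each of several polynomials, and then Lemma \ref{lem:scalar} to all the resulting $\beta_i$ together, we obtain the following.

\begin{prop}\label{prop:length}
Let $f_1,\dots,f_s$ be polynomials with coefficients in finite-dimensional Hilbert spaces. Suppose that $\deg f_l\le d_l$ and $m=\sum d_l\ge2$. Then there is $\zeta\in\T$ such that
\[
\prod_{l=1}^s[f_l]_{d_l}^2\le2^{m-2}\prod_{l=1}^s|f_l(\zeta)|^2 .
\]
\end{prop}

\subsection{The function $E(m)$}\label{sec:E}
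Let $s_m$ be a minimizer in \eqref{eq:E}. Since $e_m(s)\gg m/s^2+s$ and $e_m(m^{1/3})\ll m^{1/3}\log m$, we have $s_m=m^{1/3+o(1)}$. The equation $e_m'(s_m)=0$ then gives
\begin{equation}\label{eq:sm}
s_m\sim\Bigl(\frac{\pi^2m}{4\log m}\Bigr)^{1/3},\qquad E(m)\sim\frac{s_m}2\log m\sim\Bigl(\frac{\pi^2}{32}m\log^2m\Bigr)^{1/3}.
\end{equation}

Put $\kappa(\theta)=\frac14(1-\cos\theta)$. For $0\le R\le m$, we define
\[
\chi(R):=-\log\Bigl(\frac1{2\pi}\int_{-\pi}^\pi e^{-R\kappa(\theta)}\dd\theta\Bigr),\qquad
\tau(R):=\frac m{2\pi}\int_{-\pi R/m}^{\pi R/m}\kappa(\theta)\dd\theta .
\]
Both functions are increasing and vanish at $0$. The function $\chi$ is concave by H\"older's inequality, and $\tau(R)\gg R^3/m^2$. Laplace's method and Taylor's formula give, for $R\ge1$,
\begin{equation}\label{eq:chitau}
\chi(R)=\frac12\log\frac{\pi R}2+O\Bigl(\frac1R\Bigr),\qquad\tau(R)=\frac{\pi^2R^3}{24m^2}+O\Bigl(\frac{R^5}{m^4}\Bigr).
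\end{equation}

\begin{lem}\label{lem:E}
For large $m$, uniformly in $0\le R\le m$,
\[
\tau(R)+\chi(R)\ge\frac Rm\bigl(E(m)-O(m^{-1/5})\bigr).
\]
\end{lem}

\begin{proof}
If $0<R\le m^{3/5}$, then concavity gives $m\chi(R)/R\ge m^{2/5}\chi(m^{3/5})>E(m)$. If $R\ge m^{7/10}$, then $m\tau(R)/R\gg m^{2/5}$, which again exceeds $E(m)$. In the remaining range, \eqref{eq:chitau} shows that
\[
\frac mR\bigl(\tau(R)+\chi(R)\bigr)=e_m(m/R)+O(m^{-1/5}).\qedhere
\]
\end{proof}

\subsection{An upper bound for heights}

\begin{prop}\label{prop:upper}
There are numbers $\varepsilon_m\ge0$ tending to zero such that, whenever $f=f_1\cdots f_s\in\C[z]$ has degree $m$,
\[
\prod_{l=1}^sH(f_l)\le e^{-E(m)}\bigl(N(f)+\varepsilon_m2^m\|f\|_{(m)}\bigr).
\]
\end{prop}

\begin{proof}
We normalize $\|f\|_{(m)}=1$. Write $f=c\prod_{i=1}^m(z-a_i)$ and $d_l=\deg f_l$, and set
\[
\Lambda=\log\Bigl(2^{-m}\prod_lH(f_l)\Bigr),\qquad h(z)=\log|f(z)|-m\log^+|z|,\qquad I=\int h\dd\nu .
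\]
By \eqref{eq:N}, we have $e^I=2^{-m}N(f)$. By \eqref{eq:omega}, the coefficients of $z^k$ and $z^{m-k}$ in $f$ have modulus at most $3(k+1)$. Therefore
\begin{equation}\label{eq:B}
h(z)\le B(|x|),\qquad\text{where}\quad B(y)=\log3-2\log(1-e^{-y}).
\end{equation}
The function $B$ is positive, decreasing, and integrable near $0$.

\medskip
\emph{Step 1: a bound for each factor.}
For $a=-|a|e^{i\phi}$, we have
\[
|e^{i\theta}-a|=(1+|a|)\bigl(1-2w(a)\kappa(\theta-\phi)\bigr)^{1/2}\le(1+|a|)e^{-w(a)\kappa(\theta-\phi)}.
\]
Summing over the roots of $f_l$, we define $W_l$, $R_l$ and $\theta_l$ by
\[
W_l=\sum w(a),\qquad R_le^{i\theta_l}=\sum w(a)e^{i\phi},\qquad0\le R_l\le W_l\le d_l .
\]
Then
\begin{equation}\label{eq:sumk}
\sum w(a)\kappa(\theta-\phi)=\tfrac14(W_l-R_l)+R_l\,\kappa(\theta-\theta_l).
\end{equation}
Since $H(f_l)$ is at most the mean of $|f_l|$ on $\T$, it follows that
\begin{equation}\label{eq:A}
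\Lambda\le I-\frac14\sum_l(W_l-R_l)-\sum_l\chi(R_l).
\end{equation}

\medskip
\emph{Step 2: a potential attached to the factorization.}
For fixed $\theta$, the function $\log(1+|a|)-w(a)\kappa(\theta-\phi)$ is continuous on $\C$. By \eqref{eq:w} and $\kappa''=\frac14-\kappa$, its Laplacian in the coordinates $(x,\phi)$ is
\[
\frac w4-\Bigl(w-\frac32w^2\Bigr)\kappa-w\Bigl(\frac14-\kappa\Bigr)=\frac32w^2\kappa\ge0 .
\]
It is therefore subharmonic on $\C$, the origin being removable. Let $p_l=\kappa(\pi d_l/m)$ and $p=\max_lp_l$, and put
\[
V(a)=\max_l\bigl(p_l-w(a)\kappa(\theta_l-\phi)\bigr)^+,\qquad U(a)=\log(1+|a|)+V(a).
\]
Then $U$ is a maximum of subharmonic functions, $0\le V\le p$, and $V(a)\to p$ as $a\to\infty$. Let $\sigma$ be the measure given by Lemma \ref{lem:riesz}, and let $J=\int h\dd\sigma$. The two identities of that lemma give
\begin{equation}\label{eq:identity}
\log|c|+\sum_{i=1}^mU(a_i)=m\ol U(0)+J .
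\end{equation}

We estimate both sides. At a root of $f_l$, we bound $V$ from below by $p_l-w\kappa(\theta_l-\phi)$. By \eqref{eq:sumk}, the left-hand side of \eqref{eq:identity} is at least
\[
m\log2+I-\frac14\sum_l(W_l-R_l)+\sum_ld_lp_l .
\]
On $\T$ we have $w=1$. Bounding the maximum in $V$ by a sum gives
\[
m\ol U(0)\le m\log2+\sum_l\frac m{2\pi}\int_{-\pi}^\pi(p_l-\kappa)^+\dd\theta=m\log2+\sum_l\bigl(d_lp_l-\tau(d_l)\bigr).
\]
Combining these estimates with \eqref{eq:A}, we obtain
\begin{equation}\label{eq:C}
\Lambda\le J-\sum_l\bigl(\tau(d_l)+\chi(R_l)\bigr).
\end{equation}

We also need to know that $\sigma$ has little mass near $\T$. Since $0\le\kappa\le\frac12$, the mean $\ol V(x)$ is a $\frac12$-Lipschitz function of $w(x)$, and $|w'(x)|\le|x|/2$ by \eqref{eq:w}. The $\sigma$-mass of an annulus is the increase of $\ol U{}'$ across it, so
\begin{equation}\label{eq:annulus}
\sigma(\{|x|<\delta\})\le\tanh(\delta/2)+\delta/2\le\delta\qquad(\delta>0).
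\end{equation}
The same bound holds for $\nu$. By \eqref{eq:B}, the integrals $\int h^+\dd\sigma$ and $\int h^+\dd\nu$ are bounded by an absolute constant. In particular, $I$ and $J$ are bounded above.

\medskip
\emph{Step 3: nearly extremal factorizations.}
By \eqref{eq:A}, the least admissible value of $\varepsilon_m$ is finite for each $m$. Suppose that it does not tend to zero. Then there are $\eta>0$ and a sequence of factorizations, with $m\to\infty$, such that
\begin{equation}\label{eq:contra}
e^{\Lambda+E}>e^I+\eta,\qquad E=E(m).
\end{equation}
All limits below are taken along this sequence or a subsequence of it.

We have $\Lambda\ge-E-O(1)$, so \eqref{eq:A} gives $\sum(W_l-R_l)=O(E)$ and $I\ge-E-O(1)$. The latter implies $\int|h|\dd\nu=O(E)$. By Jensen's formula,
\[
\ol h(x)=\log|c|+\sum_i\max\{x,\log|a_i|\}-m\max\{x,0\}.
\]
Integrating by parts twice and using $|w''|\le w$, we find
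\[
m-\sum_lW_l=-\int_{-\infty}^\infty\ol h(x)\,w''(x)\dd x\le4\int|h|\dd\nu=O(E).
\]
Thus $\sum R_l=m-O(E)$. Now $\tau(d_l)\ge\tau(R_l)$, and $E^2/m\to0$ by \eqref{eq:sm}. Hence \eqref{eq:C} and Lemma \ref{lem:E} yield
\begin{equation}\label{eq:LJ}
\Lambda+E\le J+o(1).
\end{equation}
In particular, $J$ is bounded below.

From \eqref{eq:C} we also have $\tau(d_l)\le E+O(1)$ for every $l$. This forces $\max_ld_l=o(m)$, so that $p\to0$ and $U\to\log(1+|z|)$ uniformly. Taking Laplacians, the probability measures $\sigma$ converge weakly to $\nu$.

\medskip
\emph{Step 4: comparing $J$ with $I$.}
By \eqref{eq:B} and Montel's theorem, we may assume that $f(z)$ and $z^mf(1/z)$ converge locally uniformly in the unit disc, say to $g_0$ and $g_1$. Put $h_*(z)=\log|g_0(z)|$ for $|z|<1$ and $h_*(z)=\log|g_1(1/z)|$ for $|z|>1$.

Fix $A>0$. On each set $\{|x|\ge\delta\}$, the functions $\max\{h,-A\}$ converge uniformly to the bounded continuous function $\max\{h_*,-A\}$. By \eqref{eq:B} and \eqref{eq:annulus}, the annulus $\{|x|<\delta\}$ contributes at most $\int_0^\delta(A+B(y))\dd y$ in absolute value to their integrals against $\sigma$ or $\nu$. The weak convergence of $\sigma$ therefore gives
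\[
\limsup J\le\lim\int\max\{h,-A\}\dd\sigma=\int\max\{h_*,-A\}\dd\nu .
\]
Letting $A\to\infty$, we get $\limsup J\le\int h_*\dd\nu$. Since $J$ is bounded below, neither $g_0$ nor $g_1$ vanishes identically.

By Hurwitz's theorem and Jensen's formula, $\ol h(x)$ now converges to the finite limit $\ol{h_*}(x)$ for each $x\ne0$. On each of the half-lines $x<0$ and $x>0$, the function $\ol h$ is convex and non-increasing in $|x|$. Its convergence at $x=\pm1,\pm\frac12$ thus gives a uniform bound $\ol h(x)\ge-C(1+|x|)$. By Fatou's lemma, $\liminf I\ge\int h_*\dd\nu$.

We have shown that $J\le I+o(1)$. Since $I$ is bounded above, \eqref{eq:LJ} gives $e^{\Lambda+E}\le e^I+o(1)$, which contradicts \eqref{eq:contra}.
\end{proof}

\subsection{A lower bound for heights}
The examples of \cite{Bo94} group the roots of unity into arcs. We let the number of arcs grow with the degree, and we insert a fixed extra factor.

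\begin{prop}\label{prop:lower}
As $m\to\infty$, we have $\cH(m)\ge(\gamma-o(1))\,2^me^{-E(m)}$.
\end{prop}

\begin{proof}
Fix a monic polynomial $q$ of degree $D$ whose roots are non-zero and have distinct arguments. By continuity, such polynomials suffice in \eqref{eq:gamma}. For $m>2D$, let
\[
f(z)=q(z)(z^{m-D}-1),\qquad\text{so that}\qquad H(f)=H(q).
\]
Let $s=\lceil s_m\rceil$, and divide the roots of $z^{m-D}-1$ into $s$ blocks of consecutive roots, each of size $m/s+O(1)$. Add each root $b$ of $q$ to a block containing a root nearest to $b/|b|$. For large $m$, no block receives two roots of $q$. We obtain $s$ factors of $f$, each of the form
\[
f_l(z)=u(z)\prod_{j=1}^d\bigl(z+e^{i(\theta_0+\phi_j)}\bigr),\qquad\phi_j=\frac{\pi(2j-d-1)}{m-D}.
\]
Here either $u=1$, or $u=z-b$ and $|u(e^{i\theta_0})|\to1+|b|$.

The coefficient of $z^{\lfloor d/2\rfloor}$ in $f_l$ has modulus
\begin{equation}\label{eq:coef}
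\frac{2^d}{2\pi}\left|\int_{-\pi}^\pi K(\theta)\,e^{i\lambda\theta}\,u(e^{i(\theta_0+\theta)})\dd\theta\right|,\qquad K(\theta)=\prod_{j=1}^d\cos\frac{\theta-\phi_j}2,
\end{equation}
where $\lambda=d/2-\lfloor d/2\rfloor$. We have
\[
\frac18\sum_j(\theta-\phi_j)^2=\frac{d\theta^2}8+v,\qquad v=\frac{\pi^2(d^3-d)}{24(m-D)^2}.
\]
Put $\delta=d^{-1/2}\log m$. By \eqref{eq:sm}, we have $d\asymp m^{2/3}\log^{1/3}m$, so $|\phi_j|\le\delta$ for large $m$ and $d\delta^4=O(m^{-1/2})$. Taylor's formula for $\log\cos$ gives
\[
K(\theta)=e^{-v-d\theta^2/8}\bigl(1+O(m^{-1/2})\bigr)\qquad(|\theta|\le\delta).
\]
The inequality $|\cos y|\le e^{-y^2/2}$, valid for $|y|\le1.7$, gives
\[
|K(\theta)|\le e^{-v}e^{-(\log m)^2/8}\qquad(\delta\le|\theta|\le\pi).
\]

If $u=1$, we take the real part of the integral in \eqref{eq:coef} and use $\cos\lambda\theta=1+O(\delta^2)$ for $|\theta|\le\delta$. Since $d=m/s+O(1)$, we get
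\[
\log\frac{H(f_l)}{2^d}\ge-v-\frac12\log\frac{\pi d}2-O(m^{-1/2})=-\frac{e_m(s)}s+O(m^{-1/2}).
\]
For each of the $D$ factors with $u=z-b$, the same computation gives this bound with $\log(1+|b|)+o(1)$ added.

Finally, $sm^{-1/2}\to0$. Also $e_m(s)=E(m)+o(1)$, because $e_m'(s_m)=0$ and $e_m''=o(1)$ on $[s_m,s_m+1]$. Multiplying over all the factors, we obtain
\[
\prod_lH(f_l)\ge(1-o(1))\,2^{m-D}N(q)\,e^{-E(m)}.
\]
We divide by $H(f)=H(q)$, let $m\to\infty$, and take the supremum over $q$.
\end{proof}

\section{Computing the two constants}\label{sec:compute}

\subsection{Passing to several variables}
In this subsection $f=f_1\cdots f_s\neq0$ has degree at most $m_j$ in $z_j$, and we write $z'=(z_1,\dots,z_{n-1})$.

\begin{prop}\label{prop:bombieri}
Suppose that every $m_j\ge2$. Let $\bd_l$ bound the partial degrees of $f_l$, with $\sum_l\bd_l=\bm$. Then
\[
\prod_{l=1}^s[f_l]_{\bd_l}\le2^{|\bm|/2-n}\|f\|_\infty .
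\]
\end{prop}

\begin{proof}
Write $\bd_l=(\bd_l',d_{l,n})$. We view $f_l$ as a polynomial in $z_n$ whose coefficients lie in the Hilbert space of polynomials in $z'$ with norm $[\,\cdot\,]_{\bd_l'}$. Its Bombieri norm of degree $d_{l,n}$ is then $[f_l]_{\bd_l}$. Proposition \ref{prop:length} provides $\zeta_n\in\T$ with
\[
\prod_l[f_l]_{\bd_l}^2\le2^{m_n-2}\prod_l[f_l(z',\zeta_n)]_{\bd_l'}^2 .
\]
Repeating this for $z_{n-1},\dots,z_1$, we reach a point $\zeta\in\T^n$ such that $\prod_l[f_l]_{\bd_l}^2\le2^{|\bm|-2n}|f(\zeta)|^2$.
\end{proof}

For heights, we let
\[
K_m=\Bigl(\frac2{\sqrt e}+\varepsilon_m\Bigr)2^me^{-E(m)},\qquad
\|f\|_{(\bm)}^2=\int|f|^2\dd\mu_{m_1}(z_1)\cdots\mathrm d\mu_{m_n}(z_n).
\]

\begin{prop}\label{prop:heightiter}
We have
\[
\prod_{l=1}^sH(f_l)\le K_{m_1}\cdots K_{m_n}\|f\|_{(\bm)}\le K_{m_1}\cdots K_{m_n}H(f).
\]
\end{prop}

\begin{proof}
The second inequality holds because $\|f\|_{(\bm)}^2$ is a weighted average of the numbers $|c_\alpha|^2$. For $n=1$ and $\deg f=m$, the first follows from Proposition \ref{prop:upper} and Lemma \ref{lem:Nbound}. It extends to $\deg f\le m$ by continuity.

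For $n\ge2$, expand $f_l$ in powers of $z_n$, and let $g_l(z')$ be a coefficient with $H(g_l)=H(f_l)$. For each fixed $z'$, the case $n=1$ gives
\[
\Bigl|\prod_lg_l(z')\Bigr|\le\prod_lH\bigl(f_l(z',\cdot)\bigr)\le K_{m_n}\|f(z',\cdot)\|_{(m_n)} .
\]
Squaring and integrating in $z'$, we get $\|\prod_lg_l\|_{(m_1,\dots,m_{n-1})}\le K_{m_n}\|f\|_{(\bm)}$. The result follows by induction, applied to $g_1\cdots g_s$.
\end{proof}

\subsection{The constant $\gamma$}

\begin{lem}\label{lem:gamma}
We have $9/8\le\gamma\le2/\sqrt e$.
\end{lem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:Nbound}. For the lower bound, take
\[
q_D=1-z-z^2-\cdots-z^{D-1}+z^D,
\]
which has height $1$. In the unit disc, $q_D\to(1-2z)/(1-z)$ locally uniformly, so $q_D$ has a root $b_D\to1/2$. Since $q_D$ is reciprocal, $1/b_D$ is also a root. The product of all the roots $a_i$ has modulus $1$, and hence
\[
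\frac{N(q_D)}{2^D}=\prod_i\frac{1+|a_i|}{2\sqrt{|a_i|}}\ge\frac{(1+|b_D|)^2}{4|b_D|}\longrightarrow\frac98 .\qedhere
\]
\end{proof}

\subsection{The final values}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:length}]
Splitting $\prod_j(z_j^{m_j}-1)$ into linear factors shows that $\cL(\bm)\ge2^{|\bm|-n}$. We prove the reverse inequality for all $f$ of degree at most $m_j$ in $z_j$.

If every $m_j\ge2$, then \eqref{eq:CS} and Proposition \ref{prop:bombieri} give
\begin{equation}\label{eq:chain}
\prod_lL(f_l)\le2^{|\bm|/2}\prod_l[f_l]_{\bd_l}\le2^{|\bm|-n}\|f\|_\infty\le2^{|\bm|-n}L(f).
\end{equation}
If some $m_j=1$, say $m_n=1$, then at most one factor involves $z_n$. We may write it as $f_1=g_0(z')+g_1(z')z_n$, and then
\[
L(f_1)=L(g_0)+L(g_1),\qquad L(f)=L(g_0f_2\cdots f_s)+L(g_1f_2\cdots f_s).
\]
The inequality for $f$ is the sum of two inequalities in $n-1$ variables with the same constant. By induction on $n$, the case $n=0$ being trivial, we conclude that $\cL(\bm)=2^{|\bm|-n}$.

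Now suppose that every $m_j\ge2$ and that equality holds throughout \eqref{eq:chain}. By the equality case of \eqref{eq:CS}, the coefficient of $z^\alpha$ in $f_l$ has modulus $A_l\binom{\bd_l}\alpha$ for some $A_l>0$. With $A=\prod A_l$, we get $\prod L(f_l)=2^{|\bm|}A$, and so $L(f)=2^nA$.

The $2^n$ coefficients of $f$ with every $\alpha_j\in\{0,m_j\}$ already have modulus $A$, so all the others vanish. Since $\|f\|_\infty=L(f)$, the $2^n$ terms of $f$ take the same value at some $\xi\in\T^n$. Thus $f$ is a constant multiple of $\prod_j(z_j^{m_j}+\xi_j^{m_j})$.

Each $f_l$ is now a product of one-variable polynomials with simple roots on $\T$. Comparing its coefficient of $z_j$ with its constant term, we see that $d_{l,j}$ distinct points of $\T$ have a sum of modulus $d_{l,j}$. This forces $d_{l,j}\le1$. Conversely, every factorization of this form has ratio $2^{|\bm|-n}$.
\end{proof}

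\begin{proof}[Proof of Theorem \ref{thm:height}]
The bounds for $\gamma$ are Lemma \ref{lem:gamma}. In one variable, we have $N(f)\le\gamma2^mH(f)$ and $\|f\|_{(m)}\le H(f)$, so Proposition \ref{prop:upper} gives
\[
\cH(m)\le(\gamma+\varepsilon_m)2^me^{-E(m)}.
\]
Together with Proposition \ref{prop:lower}, this proves the asymptotic formula.

In $n$ variables, the upper bound is Proposition \ref{prop:heightiter}. The lower bound follows by multiplying one-variable examples, since the height is multiplicative for polynomials in disjoint sets of variables.
\end{proof}

\section{Conclusion}
The two halves of Mahler's problem behave quite differently. For lengths, the binomials $z^m-1$ and their linear factors are extremal. For heights, the factors in our examples have degree about $m^{2/3}\log^{1/3}m$, and the binomials are not even asymptotically extremal. Indeed, $N(z^m-1)=2^m$, so by Proposition \ref{prop:upper} they miss the maximum by the factor $\gamma\ge9/8$.

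Some questions remain. It would be interesting to describe the polynomials that approach the supremum in \eqref{eq:gamma}, and to compute $\gamma$. Our proof of Proposition \ref{prop:upper} uses compactness and gives no rate for $\varepsilon_m$. Finally, we do not know whether $\cH(\bm)\sim\prod_j\cH(m_j)$ for fixed $n\ge2$ as all the degrees tend to infinity.

\end{document}
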